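# Binary black hole coalescence: Sharp error bounds from accumulated phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Complete templates for binary black hole coalescence are made by joining a post-Newtonian inspiral to a numerical merger. Baker *et al.* estimated that such a waveform accumulates less than one cycle of phase error, measured at equal frequency, and judged it by a half-cycle rule of thumb. We replace that rule by exact inequalities for signals of increasing frequency. They hold for every stationary noise curve, from the infinite past through ringdown, and use neither linearization nor the stationary phase approximation. We bound the noise-weighted error by the accumulated phase and amplitude errors, with the smallest possible weights. When the amplitude is a concave function of frequency, we also bound the error of the Fourier transform at each frequency, and prove that the transform has no zeros below the ringdown frequency. On a band $[\omega_a,\omega_b]$ in that range, an accumulated error $V$ keeps the angle between template and signal below $\tfrac12V\tanh[\tfrac14\ln(\omega_b/\omega_a)]$, plus an explicit remainder, and this constant is optimal. For slow inspirals, a phase error $\eta$ at equal frequency gives a mismatch of at most $\eta^2/2$, while the same error at equal time can give a mismatch of order $\eta$.

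## I. INTRODUCTION

The signal from a coalescing binary black hole (BBH) passes through inspiral, merger and ringdown. Post-Newtonian (PN) theory describes the early inspiral, and numerical relativity (NR) describes the rest. Matched filtering requires the two to be joined, and it requires some assurance that the combined waveform is close to the true one.

Baker *et al.* [1] built one of the first such waveforms, from a seven-orbit simulation and a 3.5PN inspiral. They compared phases at equal frequency and estimated a total error of about 4 rad. They took $\pi$ rad as the limit for matched filtering, and computed signal-to-noise ratios (SNRs) for LIGO and LISA. Comparison at equal frequency has since been widely adopted [2]. Simulations have reached 175 orbits [3], and the PN phase is known to 4.5PN order [4].

It has been harder to say what a given phase error guarantees. The basic accuracy standards [5,6] require the error of the Fourier transform, whereas simulations supply errors in the time domain. A bound on the latter does not in general give a bound on the former [7]. In practice one compares particular pairs of plausible waveforms [8,9], or propagates errors with the stationary phase approximation (SPA) [9–11]. The SPA is accurate for the inspiral [12], but is uncontrolled at merger.

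The strongest rigorous time-domain standards that we know are those of Lindblom, Baker and Owen [13], which use $L^2$ norms of derivatives of the error. In their Advanced LIGO example these are up to about three times stricter than the ideal standard. They give no bound at an individual frequency, and the authors remark that they knew of no such bound for the output of a time evolution. Accuracy requirements for NR are still regarded as an open question [14].

Here we show that the error measure of Ref. [1] yields such bounds, with optimal constants. The tools are classical. We use a variation-of-constants identity and the monotonicity argument behind the Kusmin–Landau inequality [15] and the Tait–Kneser theorem [16]. Our positivity result resembles the one for cosine transforms of convex functions [17]. To our knowledge the resulting waveform inequalities are new.

We report no new simulation or PN coefficient. The error budget remains an input, and the improvement over earlier work lies in what can be proved from it.

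Section II states the results and Sec. III derives them. Section IV applies them to combined waveforms and detectors, and Sec. V gives a summary. We set $G=c=1$.

## II. OVERVIEW OF RESULTS

We label the dominant harmonic by its instantaneous angular frequency $s\in(0,s_f)$, where $s_f$ is the final frequency. A *chirp* is a signal

$$h(t(s))=a(s)e^{i\phi(s)},\qquad d\phi=s\,dt. \tag{1}$$

Here $t(s)$ increases strictly and continuously from $-\infty$ to $\infty$. The amplitude $a$ is absolutely continuous on $[0,s_f]$, vanishes at both ends, and is positive between them. We assume that $h$ is integrable at late times. Nothing is required to vary slowly.

Let $h_1$ be the template, with amplitude $a$. Let $h_2$ be the true chirp, with amplitude $(1+\alpha)a$, where $\alpha>-1$ is absolutely continuous on $[0,s_f]$. At equal frequency, define

$$D=\phi_2-\phi_1,\qquad \delta t=t_2-t_1,\qquad V=\int|dD|<\infty. \tag{2}$$

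Then $dD=s\,d\delta t$. We call $V$ the accumulated phase error; for monotonic $D$ it is the net dephasing. Unless stated otherwise, we shift $h_2$ so that $D(s_f)=\delta t(s_f)=0$.

With $\tilde h(\omega)=\int he^{-i\omega t}dt$, a detector defines the norm

$$\|h\|^2=\int w(\omega)|\tilde h(\omega)|^2d\omega,\qquad w\propto 1/S_n. \tag{3}$$

The weight $w\ge0$ may be any integrable function supported in a band $0<\omega_a\le|\omega|\le\omega_b$, with $\|h_1\|>0$. For even $w$, taking a real part cannot increase the norm, so bounds on $\|h_2-h_1\|$ carry over to a single polarization.

We need two kernels, both computed from the template alone:

$$H_r=\int_{-\infty}^{t_1(r)}h_1e^{-i\omega t}dt,\qquad G_r=\frac{a(r)}{r}e^{i\phi_1(r)-i\omega t_1(r)}-i\Big(1-\frac\omega r\Big)H_r. \tag{4}$$

**Result 1.** For every noise curve,

$$\big\|h_2-[1+\alpha(s_f)]h_1\big\|\le\int(1+\alpha)\|G_r\|\,|dD(r)|+\int\|H_r\|\,|d\alpha(r)|. \tag{5}$$

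Neither weight, $\|G_r\|$ or $\|H_r\|$, can be lowered on any interval of $r$.

For the remaining results we take $\alpha=0$ and assume that $a(s)$ is concave, as the leading PN amplitude $a\propto s^{2/3}$ is. Section III also gives the formulas that apply without these assumptions.

For $0<\omega<s_f$, set $c(\omega)=\omega$. For $\omega$ outside $[0,s_f]$, let $c(\omega)$ be the smallest maximizer of $a(s)/|s-\omega|$. Define

$$\delta\Psi(\omega)=\omega\,\delta t(c)-D(c)=\int p_r(\omega)\,dD(r),\qquad p_r=\Big(1-\frac\omega r\Big)\mathbf 1_{r>c(\omega)}. \tag{6}$$

For $0<\omega<s_f$, this is the error in the Legendre transform of the phase, which the SPA identifies with the Fourier phase error [10].

**Result 2.** For every real $\omega\ne0,s_f$, the remainder $E=e^{i\delta\Psi}\tilde h_2-\tilde h_1$ satisfies

$$|E(\omega)|\le B\equiv\int\frac{a(r)}{r}\,|dD(r)|. \tag{7}$$

The constant 1 multiplying $B$ is optimal.

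It follows that the fractional error in the SNR is at most

$$\epsilon\equiv\frac{\|E\|}{\|h_1\|}\le \frac{B\,(\int w\,d\omega)^{1/2}}{\|h_1\|},$$

however large $\delta\Psi$ may be.

Let $\mathcal M=\cos\vartheta$ be the normalized overlap of $h_1$ and $h_2$, maximized over time and phase shifts. Write $\langle\cdot\rangle$ for the average with weight $w|\tilde h_1|^2$. Let $\kappa(r)$ be the minimum of $\langle(p_r-\ell)^2\rangle^{1/2}$ over real affine functions $\ell(\omega)$.

**Result 3.** If $\epsilon<1$, then

$$\vartheta\le\int\kappa(r)\,|dD(r)|+\arcsin\epsilon. \tag{8}$$

If $w$ is supported in $[\omega_a,\omega_b]\subset(0,s_f)$, then

$$\vartheta\le\frac V2\tanh\Big(\frac14\ln\frac{\omega_b}{\omega_a}\Big)+\arcsin\epsilon. \tag{9}$$

No smaller coefficient of $V$ is valid for all templates and noise curves.

**Result 4.** For $0<\omega<s_f$, the transform $\tilde h_1(\omega)$ is nonzero. Its phase exceeds $\phi_1(\omega)-\omega t_1(\omega)$ by an angle strictly between $0$ and $\pi$. For any interval $J\subset(0,s_f)$,

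$$|\tilde h_1(\omega)|\ge a(\omega)\int_J\frac{1-\cos\Theta(s)}{(s-\omega)^2}\,ds,\qquad \Theta(s)=\int_\omega^s(r-\omega)\,dt_1(r). \tag{10}$$

This gives a lower bound on the SNR from whichever part of the phase is known, independently of the phase elsewhere.

To compare error measures, we use the *slow limit*. We take $t_1\in C^2$ with $t_1'>0$, replace $t_1$ by $Nt_1$ at fixed $a(s)$, and let $N\to\infty$.

**Result 5.** Fix a band $[\omega_a,\omega_b]\subset(0,s_f)$ and take the slow limit.

(a) If $|D(s)|\le\eta$ after a constant phase shift, then $1-\mathcal M\le\eta^2/2+o(1)$, uniformly over noise curves in the band.

(b) There is a constant $C>0$ with the following property. For each small $\eta$ and all large $N$, there are a noise curve and a signal $h_1e^{i\zeta(t)}$ of increasing frequency, with $|\zeta|\le\eta$, for which $1-\mathcal M\ge C\eta$.

Thus the preference of Ref. [1] for frequency over time changes the order of the worst-case mismatch.

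## III. DERIVATION DETAILS

### A. Methodology

Fix $\omega\ne0$, and set

$$\Phi(s)=\phi_1(s)-\omega t_1(s),\qquad k(s)=\frac{a(s)}{s-\omega}.$$

Since $d\Phi=(s-\omega)dt_1$, on any interval not containing $\omega$ we have

$$\int_{s_1}^{s_2}ae^{i\Phi}dt_1=-i\big[ke^{i\Phi}\big]_{s_1}^{s_2}+i\int_{s_1}^{s_2}e^{i\Phi}k'\,ds. \tag{11}$$

Near $s=0$, the function $k$ is absolutely continuous and tends to zero. The Fourier integral therefore converges at early times, uniformly on the band. The same holds for $h_2$.

Now put $\theta(s)=D(s)-\omega\,\delta t(s)$ and $\gamma=(1+\alpha)e^{i\theta}$. Then $d\theta=(1-\omega/s)\,dD$ and $dt_2=dt_1+dD/s$. Hence

$$\tilde h_2=\int\gamma\,dH_r+\int\gamma\,\frac{ae^{i\Phi}}{r}\,dD(r).$$

For any reference frequency $c\in(0,s_f]$, define

$$H^c_r=H_r-\tilde h_1\mathbf 1_{r>c},\qquad K^c_r=\frac{a(r)}{r}e^{i\Phi(r)}-i\Big(1-\frac\omega r\Big)H_r^c. \tag{12}$$

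We integrate the first term of $\tilde h_2$ by parts on each side of $c$. The function $\gamma$ is bounded, and $H_r^c$ tends to zero at the outer end points. The only surviving boundary term is therefore $\gamma(c)\tilde h_1$. Using $d\gamma=e^{i\theta}d\alpha+i\gamma\,d\theta$, we obtain

$$\tilde h_2=\gamma(c)\tilde h_1+\int\gamma(r)K_r^c\,dD(r)-\int e^{i\theta(r)}H_r^c\,d\alpha(r). \tag{13}$$

This identity is exact. Its nonlinear dependence on the phase error lies entirely in the factors $e^{i\theta}$, which have unit modulus.

For $c=s_f$ we have $K_r^c=G_r$, $H_r^c=H_r$ and $\gamma(c)=1+\alpha(s_f)$. Minkowski's inequality then gives Eq. (5).

To prove optimality, take $\alpha=0$ and $D=\lambda D_0$, where $D_0$ rises continuously by one unit in a narrow interval around $r$. The function $t_2$ is still increasing, and Eq. (13) gives

$$\tilde h_2-\tilde h_1=\lambda\int G_{r'}\,dD_0(r')+O(\lambda^2).$$

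The kernel $G_r$ is continuous in $r$ in the norm (3). Letting $\lambda$ and then the width tend to zero gives $\|h_2-h_1\|/V\to\|G_r\|$. A narrow step in $\alpha$ does the same for $\|H_r\|$. This proves Result 1.

Time and phase shifts can also be included optimally. Take $\alpha=0$, and suppose the right side of Eq. (5) is finite. Let the real affine function $\ell_r$ minimize $\|G_r+i\ell\tilde h_1\|$, call the minimum $\nu(r)$, and put $L=\int\ell_r\,dD$. Then

$$\tilde h_2-e^{-iL}\tilde h_1=\int(G_r+i\ell_r\tilde h_1)\,dD+\int(e^{i\theta}-1)G_r\,dD+(1-iL-e^{-iL})\tilde h_1.$$

Multiplication by $e^{-iL}$ is a time and phase shift, so

$$\min_{\rm shifts}\|h_2-h_1\|\le\int\nu\,|dD|+\int\|\theta(r)G_r\|\,|dD|+\tfrac12\|L^2\tilde h_1\|. \tag{14}$$

The last two terms are of second order in $D$.

The weight $\nu$ is again optimal, by the following observation, which we also use below. If $\tilde h_2=\tilde h_1+\lambda X+O(\lambda^2)$, the minimum distance over shifts is

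$$|\lambda|\min_\ell\|X+i\ell\tilde h_1\|+o(\lambda).$$

Indeed, the overlap of $h_1$ with a nontrivial shift of itself is less than one, and it tends to zero for large time shifts by the Riemann–Lebesgue lemma. The best shift therefore tends to zero with $\lambda$, and Taylor expansion applies.

We have not used the reality of $a$. A harmonic $a_m(s)e^{im\phi/2}$ with $m\neq0$ obeys Eq. (13) with $\theta=mD/2-\omega\,\delta t$ and with $1-\omega/r$ replaced by $m/2-\omega/r$. Harmonics add in quadrature in the orientation-averaged norm. For $\alpha=0$, Eq. (5) thus extends to their sum, with the weights added in quadrature.

### B. Spectral analysis

We now take $\alpha=0$, $a$ concave, and $c=c(\omega)$. A concave function lies below its tangent lines. For $0<\omega<s_f$ and almost every $s$, this gives

$$k'(s)=-\frac{a(s)+a'(s)(\omega-s)}{(s-\omega)^2}\le-\frac{a(\omega)}{(s-\omega)^2}<0. \tag{15}$$

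For $\omega$ outside $[0,s_f]$, the function $|k|$ is a concave function divided by a positive affine function. Its superlevel sets are intervals, so it rises up to $c$ and falls afterward. In both cases $k$ is monotonic on each side of $c$.

Let $e=0$ if $r<c$, and $e=s_f$ if $r>c$. Then $k(e)=0$, and Eq. (11) gives

$$H_r^c=-ik(r)e^{i\Phi(r)}+i\int_e^re^{i\Phi}k'\,ds.$$

Since $(1-\omega/r)k(r)=a(r)/r$, the local terms in Eq. (12) cancel, leaving

$$K_r^c=\Big(1-\frac\omega r\Big)\int_e^re^{i\Phi}k'\,ds,\qquad |K_r^c|\le\Big|1-\frac\omega r\Big|\,|k(r)|=\frac{a(r)}{r}. \tag{16}$$

Because $\theta(c)=-\delta\Psi$, Eq. (13) now yields

$$|E|\le\int|K_r^c|\,|dD|\le B.$$

If $a$ is not concave, the same proof works with $|k(r)|$ replaced by the variation of $k$ between $e$ and $r$.

To see that the constant is optimal, let $D$ be a step of height $V$ whose width shrinks to zero around $r=\omega$. Across the step, $\theta(r)-\theta(\omega)\to0$ and $K_r^c\to a(\omega)e^{i\Phi(\omega)}/\omega$. Thus $|E|$ and $B$ both tend to $Va(\omega)/\omega$. This proves Result 2.

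For Result 4, note that $\Theta(s)=\Phi(s)-\Phi(\omega)\ge0$. Apply Eq. (11) on both sides of $\omega$, with $e^{i\Theta}-1$ as the antiderivative. The boundary terms at $\omega$ vanish, because $\Theta\le|s-\omega|\,|t_1(s)-t_1(\omega)|$. Therefore

$$e^{-i\Phi(\omega)}\tilde h_1(\omega)=i\int_0^{s_f}(e^{i\Theta}-1)k'\,ds=\int_0^{s_f}\big[\sin\Theta+i(1-\cos\Theta)\big]|k'|\,ds. \tag{17}$$

The integral converges absolutely. Near $\omega$ we have $|k'|=O((s-\omega)^{-2})$, and exchanging the order of integration gives

$$\int_\omega^{\omega+b}\frac{\Theta(s)}{(s-\omega)^2}\,ds\le t_1(\omega+b)-t_1(\omega), \tag{18}$$

with a similar bound on the left of $\omega$.

The imaginary part of Eq. (17) is strictly positive, since $\Theta$ is continuous and nonconstant. This proves the statements about zeros and phase. Inserting Eq. (15) gives Eq. (10), and completes the proof of Result 4.

In the slow limit, substitute $y=(s-\omega)\sqrt{Nt_1'(\omega)}$ in Eq. (17). A fixed neighborhood of $\omega$ is dominated by a multiple of $\min(1,y^{-2})$, and the rest contributes $O(1)$. Dominated convergence gives the usual formula

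$$\tilde h_1(\omega)=a(\omega)\sqrt{2\pi Nt_1'(\omega)}\;e^{i\Phi(\omega)+i\pi/4}\,[1+o(1)], \tag{19}$$

uniformly on closed bands inside $(0,s_f)$. For fixed $D$ with $B<\infty$, it follows that $\epsilon=O(N^{-1/2})$ for every noise curve in such a band.

For smooth templates the kernel is much smaller than $a/r$ away from $r=\omega$. Suppose that $r<\omega$ and that the template has the leading-order form $a\propto s^{2/3}$, $\dot s\propto s^{11/3}$ below $r$. Then $g=\dot s\,k'/(s-\omega)$ increases from $g(0)=0$. Another integration by parts bounds the integral in Eq. (16) by $2g(r)$. With $Q=s^2/\dot s$, this gives

$$|K_r^c|\le\frac{a(r)}{r}\,\frac{2r(r+2\omega)}{3Q(r)(\omega-r)^2}. \tag{20}$$

### C. Waveform accuracy

Let $h_L$ be the signal with transform $e^{-i\delta\Psi}\tilde h_1$. It has the same norm as $h_1$, and $\|h_2-h_L\|=\|E\|$. The angle between $h_2$ and $h_L$ is therefore at most $\arcsin\epsilon$. Shifts form a group of isometries, so the optimized angle obeys the triangle inequality. Hence

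$$\big|\vartheta(h_1,h_2)-\vartheta(h_1,h_L)\big|\le\arcsin\epsilon. \tag{21}$$

This supplies a two-sided error bound for mismatches estimated from the Legendre phase alone.

Choose $\ell_r$ now to attain $\kappa(r)$, and set $\chi=\int(p_r-\ell_r)\,dD$. Up to a shift, $\tilde h_L=e^{-i\chi}\tilde h_1$. The path $e^{-i\lambda\chi}\tilde h_1/\|h_1\|$, for $0\le\lambda\le1$, lies on the unit sphere and has length $\langle\chi^2\rangle^{1/2}$. By Minkowski's inequality this is at most $\int\kappa\,|dD|$, which proves Eq. (8).

On a band inside $(0,s_f)$ we have $p_r=\max(1-\omega/r,0)$. This is affine on the band if $r$ lies outside it, and then $\kappa(r)=0$. Otherwise, take $\ell$ to be the chord of $p_r$, lowered by half of its largest gap above the graph. This gives

$$\kappa(r)\le\frac{(r-\omega_a)(\omega_b-r)}{2r(\omega_b-\omega_a)}\le\frac12\,\frac{\sqrt{\omega_b}-\sqrt{\omega_a}}{\sqrt{\omega_b}+\sqrt{\omega_a}}. \tag{22}$$

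The second inequality is an equality at $r=\sqrt{\omega_a\omega_b}$. The last fraction equals $\tanh[\tfrac14\ln(\omega_b/\omega_a)]$, which proves Eq. (9).

For optimality, take this value of $r$ and write $r=\mu\omega_a+(1-\mu)\omega_b$. Place probabilities $\mu/2$, $1/2$ and $(1-\mu)/2$ at $\omega_a$, $r$ and $\omega_b$. The residual $p_r-\ell$ takes equal and alternating values at these points, so it is orthogonal to both $1$ and $\omega$. Equality then holds throughout Eq. (22).

Approximate this distribution by a density $P$, and choose $w=P/(a^2t_1')$. Let $D$ be a narrow step of height $V$ at $r$. In the slow limit, $\epsilon\to0$ and the averaging weight tends to $P$. Letting $V\to0$ next, the observation after Eq. (14) shows that $\vartheta/V$ comes arbitrarily close to the right side of Eq. (22). This completes Result 3.

For Result 5(a), choose the phase so that $|D|\le\eta$, keeping $\delta t(s_f)=0$. Integration by parts gives

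$$\omega\,\delta t(\omega)-D(\omega)=-\frac{\omega}{s_f}D(s_f)-\omega\int_\omega^{s_f}\frac{D(s)}{s^2}\,ds. \tag{23}$$

The weights on the right are positive and sum to one. Thus $|\delta\Psi|\le\eta$.

Subtracting Eq. (17) for the two chirps gives

$$|E|\le\int|e^{i\delta\Theta}-1|\,|k'|\,ds,\qquad \delta\Theta=\int_\omega^s\Big(1-\frac\omega r\Big)dD(r).$$

Integration by parts also gives $|\delta\Theta|\le2\eta|1-\omega/s|$. Using $|e^{i\delta\Theta}-1|\le\min(2,|\delta\Theta|)$, the region $|s-\omega|>1/N$ contributes $O(\ln N)$.

In the remaining region, use $|\delta\Theta|\le\Theta_1+\Theta_2$ and Eq. (18). The template spends a time $O(1)$ there. So does $h_2$, because its phase increment exceeds that of the template by at most $2\eta$.

Hence $E=O(\ln N)$, while $|\tilde h_1|$ is of order $\sqrt N$. Equation (21) gives $\vartheta\le\eta+o(1)$, which proves (a).

For (b), choose distinct frequencies $\omega_1$ and $\omega_2$ inside the band. Let $\beta$ be the chirp rate at $\omega_1$, and let $y=\sqrt\beta\,(t-t_*)$, where $t_*$ is the time at which that frequency is reached. Take a smooth function $0\le f\le1$ supported in $[-\tfrac12,\tfrac12]$, with integral $I>0$. Set

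$$\zeta=\eta\,f(\sqrt\eta\,y)\sin(y^2/2-\pi/4). \tag{24}$$

Then $|d^2\zeta/dy^2|\le\tfrac14+O(\eta)$. The unperturbed chirp rate divided by $\beta$ tends to one on the support of $\zeta$. The perturbed frequency therefore still increases when $\eta$ is small and $N$ is large.

Measure the spectrum at $\omega_1$ in units of $a(\omega_1)e^{i\Phi(\omega_1)}/\sqrt\beta$. By Eq. (19), its unperturbed value tends to $\sqrt{2\pi}\,e^{i\pi/4}$. Its change tends to

$$\int(e^{i\zeta}-1)e^{iy^2/2}dy=-\tfrac12I\sqrt\eta\,e^{i\pi/4}+O(\eta).$$

Here we have used $i\sin(Y-\pi/4)e^{iY}=\tfrac12(e^{2iY-i\pi/4}-e^{i\pi/4})$. The oscillating term contributes $O(\eta)$, because partial Fresnel integrals are bounded. The terms nonlinear in $\zeta$ contribute $O(\eta^{3/2})$.

The modulus at $\omega_1$ is thus multiplied by $1-x$, where $x=I\sqrt{\eta/8\pi}+O(\eta)$. At $\omega_2$, the change is $o(\sqrt N)$ by the Riemann–Lebesgue lemma, so the ratio of moduli tends to one.

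Concentrate $w$ in narrow bands around these two frequencies, with equal template SNR in each. Shifts cannot alter a modulus. Up to an arbitrarily small error, therefore,

$$\mathcal M\le\frac{2-x}{\sqrt{2+2(1-x)^2}}=1-\frac{x^2}{8}+O(x^3).$$

Since $x^2$ is of order $\eta$, this proves (b).

## IV. APPLICATIONS TO GRAVITATIONAL WAVE OBSERVATIONS OF BBHs

### A. Waveform matching and SNR errors

Consider a PN inspiral joined to a simulation at frequency $s_0$, and write $u=s/s_0$. Suppose that the errors, of either sign, obey

$$|dD|\le V_{\rm PN}\,d(u^\sigma)\quad(u<1),\qquad |dD|\le V_{\rm NR}\,|d(u^{-5})|\quad(u>1). \tag{25}$$

The second form is the one fitted to numerical errors in Ref. [1]. For a phase complete through order $n$PN, the first omitted term has $\sigma=(2n-4)/3$, up to logarithms.

Suppose also that $a$ is concave, that $a\le a_0u^{2/3}$ for $u\le1$, and that $\sigma>1/3$. Result 2 then gives an error envelope at every frequency $0<\omega<s_f$. With $v=\omega/s_0$,

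$$|\tilde h_2-\tilde h_1|\le\big[V_{\rm PN}F_\sigma(v)+V_{\rm NR}F_{\rm NR}(v)\big]|\tilde h_1|+\frac{a_0}{s_0}\Big(\frac{3\sigma V_{\rm PN}}{3\sigma-1}+V_{\rm NR}\Big). \tag{26}$$

The functions follow by inserting Eq. (25) in Eq. (6). For $v<1$,

$$F_\sigma=1+\frac{v^\sigma-\sigma v}{\sigma-1},\qquad F_{\rm NR}=1-\frac{5v}{6},$$

with the limiting form understood at $\sigma=1$. For $v\ge1$, $F_\sigma=0$ and $F_{\rm NR}=v^{-5}/6$. The last term in Eq. (26) bounds $B$; above the junction we have used the fact that $a(s)/s$ decreases. This term alone bounds the error in $|\tilde h|$, and hence in the SNR.

The estimates of Ref. [1] correspond to $Ms_0\simeq0.08$, $\sigma=2/3$, $V_{\rm PN}\simeq3.6$ and $V_{\rm NR}\simeq0.5$, where $M$ is the total mass. They give $B\lesssim7.7\,a_0/s_0$.

For a sense of scale, the leading-order equal-mass chirp has $Q(s_0)\simeq89$, so $B/|\tilde h_1|\simeq0.33\,v^{7/6}$. The spectral modulus is then controlled to about 1% below $M\omega=0.004$, despite a phase error of several radians.

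Near and above the junction, the closed form $B$ is conservative, and the kernel $K_r^c$ should be used. At $\omega=5s_0$, for example, Eq. (20) reduces the PN contribution by a factor of about 200. These numerical values are leading-order illustrations, whereas Eq. (26) is rigorous under its stated hypotheses.

### B. Observing BBHs with ground-based detectors

Table I gives the errors that keep the first term of Eq. (9) below $\arccos0.97$. An error of half a cycle is where the guarantee of a positive overlap disappears on a very wide band. The tolerance for a 97% match is considerably smaller.

**TABLE I.** Accumulated phase error sufficient for a 97% match with any noise curve in the band, when $\epsilon$ is negligible.

| $\omega_b/\omega_a$ | 3 | 10 | 100 | $\infty$ |
|---|---|---|---|---|
| $V$ (rad) | 1.83 | 0.94 | 0.60 | 0.49 |

A specified noise curve allows more error. As a simple model, take flat noise above a seismic cutoff $\omega_a$ and the inspiral spectrum $|\tilde h_1|^2\propto\omega^{-7/3}$. In the limit of a wide band, a constant choice of $\ell$ gives

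$$\kappa(r)^2\le\langle p_r^2\rangle-\langle p_r\rangle^2=3z^4(1-z)^3(1+3z),\qquad z=(\omega_a/r)^{1/3}. \tag{27}$$

The maximum is at $z=(1+\sqrt7)/6$, or $r\simeq4.5\,\omega_a$, and gives $\kappa\le0.265$. The tolerance for a 97% match rises to about 0.93 rad.

For massive systems whose SNR comes mostly from merger and ringdown, Eqs. (5) and (14) apply directly. All the kernels follow from one cumulative integral of the template at each Fourier frequency.

### C. Observing massive BBHs with LISA

Where acceleration noise dominates, $S_n\propto\omega^{-4}$, and the inspiral weight is proportional to $\omega^{5/3}$. Take this weight on a band with $\omega_a\ll\omega_b$, and put $y=r/\omega_b$. Projecting $p_r$ onto $1$ and $\omega$ gives

$$\kappa(r)^2=\frac9{77}y^{8/3}-y^{16/3}\Big(1-\frac{16}{11}y+\frac47y^2\Big). \tag{28}$$

The maximum is $\kappa\simeq0.091$, near $y=0.55$.

In this model, with $\epsilon$ negligible, half a cycle of error still guarantees a match of about 0.96. At SNR $\rho$, the measurement criterion $\|\delta h\|<1$ [5,6] is met for $V\lesssim11/\rho$. A bound using only the largest phase error, after the best constant phase shift, would require $V<2/\rho$.

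## V. SUMMARY AND DISCUSSION

The phase error at equal frequency, which Ref. [1] used as a diagnostic, rigorously controls the error of a complete coalescence waveform. Equation (5) gives the optimal weights for any stationary detector. For concave amplitudes, Eq. (7) gives a bound at each Fourier frequency, and Eq. (9) gives the optimal constant common to all detectors in a band. These statements include the infinite inspiral and the merger, and they apply to errors of any size. The largest phase error at equal time gives no comparable quadratic guarantee.

The results have three limits:

1. A bound on $D$ must come from elsewhere. Resolution studies and differences between PN orders estimate it but do not prove it. Our optimality statements concern bounds that use only the magnitude of the accumulated error.
2. Both chirps must increase in frequency to the same final value. Residual eccentricity, spurious initial radiation and differences in the late ringdown should be separated as an additive error. Its norm, which the methods of Ref. [13] can bound, adds to our estimates.
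3. Concavity of the amplitude, used in Results 2–5, must be checked for each template. We have not tested it against simulation data. Result 1 and Eq. (13) do not require it.

Extending the bounds to eccentric and precessing binaries, which have several independent frequencies, remains open.
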